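\documentclass[11pt]{article}
\usepackage[margin=1.0in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\setlist[enumerate]{label={(\arabic*)}}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}{Open Problem}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{The order of vertex-critical $(P_3+\ell P_1)$-free and vertex-critical $(P_4+\ell P_1)$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f_H(k)$ be the largest order of a $k$-vertex-critical $H$-free graph. Abuadas, Cameron, Ho\`ang and Sawada proved that $f_H(k)$ is finite for $H=P_3+\ell P_1$, and Rz\k{a}\.zewski extended this to $H=P_4+\ell P_1$. We study how fast these functions grow. For every fixed $\ell\ge2$ we show that $f_{P_3+\ell P_1}(k)=\Theta(k^2)$ and that $f_{P_4+\ell P_1}(k)=2^{k^{1/2+o(1)}}$. The latter upper bound also holds for the co-gem $P_4+P_1$, for which we construct vertex-critical graphs of more than quasi-polynomial order. Consequently, $f_H$ is bounded by a polynomial if and only if $H$ is an induced subgraph of $P_4$ or of some $P_3+\ell P_1$.
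\end{abstract}

\section{Introduction}

Deciding whether a graph is $k$-colorable is NP-complete for each $k\ge3$~\cite{Karp}, but forbidding an induced subgraph can make the problem tractable, as happens for $P_5$-free graphs~\cite{HKLSS}. In such a class one would also like a short reason for every negative answer. A graph fails to be $k$-colorable exactly when it has a $(k+1)$-vertex-critical induced subgraph. So if the vertex-critical graphs in the class have bounded order, then they serve as certificates that can be found and checked in polynomial time.

This raises the question of which $H$ admit only finitely many $k$-vertex-critical $H$-free graphs. Chudnovsky, Goedgebeur, Schaudt and Zhong~\cite{CGSZ} answered it for $k=4$, and Ho\`ang et al.~\cite{HMRSV} found infinite $2K_2$-free families for each $k\ge5$. Finiteness for all $k$ was then proved for $H=P_3+P_1$ in~\cite{CGHS} and for $H=P_2+\ell P_1$ in~\cite{CHS}. Abuadas, Cameron, Ho\`ang and Sawada generalized both results.

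\begin{theorem}[\cite{ACHS}]\label{thm:source}
For $k\ge3$ and $\ell\ge0$, every $k$-vertex-critical $(P_3+\ell P_1)$-free graph $G$ has $\alpha(G)<(k-1)^2(\ell+3)$. In particular, there are finitely many such graphs.
\end{theorem}

This left the graphs $P_4+\ell P_1$. After work on subclasses, such as \cite{ACHS,BC1,BC2}, Rz\k{a}\.zewski settled them and so completed the following dichotomy.

\begin{theorem}[\cite{Rz}]\label{thm:dichotomy}
Let $k\ge5$. The number of $k$-vertex-critical $H$-free graphs is finite if and only if $H$ is an induced subgraph of $P_4+\ell P_1$ for some $\ell$.
\end{theorem}

It remains to ask how large the certificates are. Let $f_H(k)$ be the supremum of the orders of the $k$-vertex-critical $H$-free graphs. For fixed $\ell$, Theorem~\ref{thm:source} implies $f_{P_3+\ell P_1}(k)=O(k^3)$. The proof in \cite{Rz} starts from a stable set of size exponential in $k$. It gives $f_{P_4+\ell P_1}(k)\le2^{O(k^2)}$, a bound that also holds for list coloring and is slightly improved there for ordinary coloring. We know of no earlier subexponential upper bound or superpolynomial lower bound. In this paper we prove the following.

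\begin{itemize}
\item For fixed $\ell\ge2$, we have $f_{P_3+\ell P_1}(k)=\Theta(k^2)$.
\item For fixed $\ell\ge2$, we have $2^{\Omega(\sqrt k)}\le f_{P_4+\ell P_1}(k)\le 2^{O(\sqrt k\log^2k)}$.
\item For the co-gem, we have $2^{2^{\Omega(\sqrt{\log k})}}\le f_{P_4+P_1}(k)\le 2^{O(\sqrt k\log^2k)}$.
\item The function $f_H$ is bounded by a polynomial if and only if $H$ is an induced subgraph of $P_4$ or of $P_3+\ell P_1$ for some $\ell$.
\end{itemize}

\subsection{Outline}
Section~\ref{sec:P3} treats $(P_3+\ell P_1)$-free graphs. The main result, on $(P_4+\ell P_1)$-free graphs, is in Section~\ref{sec:P4}. Section~\ref{sec:cogem} gives the co-gem-free construction and the characterization of polynomial growth. The gaps that remain are discussed in Section~\ref{sec:conclusion}.

\subsection{Definitions and notation}
A graph $G$ is \emph{$k$-vertex-critical} if it has chromatic number $\chi(G)=k$ and all its proper induced subgraphs are $(k-1)$-colorable. It is \emph{$H$-free} if no induced subgraph is isomorphic to $H$. We use $+$ for disjoint union, $P_n$ for the path on $n$ vertices, $\sim$ for adjacency, and $\alpha$ and $\omega$ for the largest sizes of a stable set and a clique. We identify a vertex set with the subgraph it induces. Its \emph{co-components} are the components of its complement. Constants in asymptotic notation may depend on $\ell$.

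Two disjoint sets are \emph{complete} (\emph{anti-complete}) to each other if all (none) of the possible edges between them are present. A vertex $z\notin X$ is \emph{mixed} on $X$ if it has both a neighbor and a non-neighbor in $X$. We write $N(X)$ for the set of vertices outside $X$ with a neighbor in $X$, and $M(X)$ for the set of those with none. A set $X\subseteq Y$ is a \emph{module} of $Y$ if no vertex of $Y\setminus X$ is mixed on $X$. The union of two intersecting modules is a module, and two disjoint modules are complete or anti-complete to each other. A module that meets two components is a union of components, and likewise for co-components.

A \emph{cograph} is a $P_4$-free graph. We use the following facts without further reference.

\begin{lemma}[\cite{Seinsche,CLS}]
Cographs are perfect. A cograph with at least two vertices is disconnected or has a disconnected complement. In a non-empty cograph, every maximal stable set meets every maximal clique.
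\end{lemma}

All our lower bounds come from the next observation.

\begin{obs}\label{obs:lower}
Let $H$ be disconnected and let $G$ be an $H$-free graph that is not $k_0$-colorable. If there are $n$ pairwise disjoint sets $D$ such that $G-D$ is $k_0$-colorable, then $f_H(k)\ge n$ for all $k>k_0$.
\end{obs}
\begin{proof}
A $(k_0+1)$-vertex-critical induced subgraph of $G$ meets each of the $n$ sets. Adding a universal vertex raises the chromatic number by one and preserves both criticality and $H$-freeness.
\end{proof}

\section{$(P_3+\ell P_1)$-free graphs}\label{sec:P3}

We keep the partition used in \cite{ACHS}, but delete a whole clique where that proof deletes one vertex.

\begin{lemma}\label{lem:alpha}
Let $k\ge2$ and $\ell\ge1$. If $G$ is $k$-vertex-critical and $(P_3+\ell P_1)$-free, then
\[\alpha(G)\le\max\{2\ell,\ (\ell-1)(k-1)+1\}.\]
\end{lemma}
\begin{proof}
Let $S$ be a maximum stable set and assume $|S|\ge2\ell+1$. For $s\in S$, let $K_s$ consist of $s$ and the vertices whose only neighbor in $S$ is $s$. Let $B$ be the set of remaining vertices; each has at least two neighbors in $S$. As observed in \cite{ACHS}, the sets $K_s$ are pairwise anti-complete cliques, and each $b\in B$ has at most $\ell-1$ non-neighbors in $S$. Indeed, a violation gives an induced $P_3$ anti-complete to $\ell$ vertices of $S$.

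Suppose $b\in B$ has non-neighbors in $\ell$ of the cliques. Outside these cliques, $b$ has at least $|S|-\ell-(\ell-1)\ge2$ neighbors in $S$, which gives an induced $P_3+\ell P_1$. So $b$ has non-neighbors in at most $\ell-1$ of the cliques.

Let $K_x$ be a smallest of the cliques, and color $G-K_x$ with $k-1$ colors. Every other $K_s$ uses a color that appears on $N(K_x)\subseteq B$, since otherwise its colors could be copied to $K_x$. Each such color appears on at most $\ell-1$ of the cliques. Hence $|S|-1\le(\ell-1)(k-1)$.
\end{proof}

\begin{lemma}\label{lem:grid}
If $m\ge1$ and $k>2m$, then $f_{P_2+2P_1}(k)\ge m^2$.
\end{lemma}
\begin{proof}
Take vertices $r,c,r_i,c_j,v_{ij}$ for $1\le i,j\le m$. Two vertices are adjacent unless both lie in one of the sets
\[\{r,r_i\},\qquad\{c,c_j\},\qquad\{r_i,v_{i1},\dots,v_{im}\},\qquad\{c_j,v_{1j},\dots,v_{mj}\}.\]
The non-neighbors of any vertex induce a complete multipartite graph, so the graph is $(P_2+2P_1)$-free. The $r_i$ and $c_j$ form a clique of size $2m$. In a $2m$-coloring, $r$ would share its color with some $r_i$ and $c$ with some $c_j$, leaving no color for $v_{ij}$. On the other hand, $\{r,r_i\}$, $\{c,c_j\}$ and the other $2m-2$ rows and columns cover every vertex except $v_{ij}$. Now apply Observation~\ref{obs:lower}.
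\end{proof}

\begin{theorem}\label{thm:P3}
For $\ell\ge2$ and $k\ge4$,
\[\left\lfloor\frac{k-1}2\right\rfloor^2\le f_{P_3+\ell P_1}(k)\le(\ell-1)(k-1)^2+k.\]
\end{theorem}
\begin{proof}
The lower bound follows from Lemma~\ref{lem:grid}. A $k$-vertex-critical graph has at most $(k-1)\alpha(G)+1$ vertices, so the upper bound follows from Lemma~\ref{lem:alpha}.
\end{proof}

\section{$(P_4+\ell P_1)$-free graphs}\label{sec:P4}

Until Section~\ref{subsec:lower}, let $\ell\ge1$ and $k\ge2$, and let $G$ be a $k$-vertex-critical $(P_4+\ell P_1)$-free graph with vertex set $V$. We will build sets $W_0\subseteq W_1\subseteq\cdots$ that grow by a factor polynomial in $k$ at each step, and show that they exhaust $V$ within $O(\sqrt k\log k)$ steps.

Call a stable set of size $\ell$ an \emph{anchor}. No induced $P_4$ is anti-complete to an anchor, so $M(I)$ is a cograph for every anchor $I$. Fix a $k$-coloring of $G$ with color classes $S_1,\dots,S_k$. Choose $I_a\subseteq S_a$ of size $\min\{\ell,|S_a|\}$ and let $W_0=I_1\cup\dots\cup I_k$. Put $V_a=M(I_a)$ if $|I_a|=\ell$, and $V_a=\emptyset$ otherwise. Then $V_a$ is a cograph containing $S_a\setminus W_0$. Note that a vertex outside $V_a$ with a neighbor in $V_a$ also has a neighbor in $I_a$. The \emph{home} of a vertex $v\notin W_0$ is the least $a$ with $v\in V_a$.

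\begin{lemma}\label{lem:mixed}
If $z\notin V_a$ is mixed on a connected set $C\subseteq V_a$, then no anchor in $V_a\setminus C$ is anti-complete to $C\cup\{z\}$.
\end{lemma}
\begin{proof}
Take an edge $yy'$ of $C$ with $z\sim y$ and $z\nsim y'$, and a neighbor $c\in I_a$ of $z$. Such an anchor would be anti-complete to the induced path $y',y,z,c$.
\end{proof}

The next proof copies colors from one component to another, as does the reduction lemma of \cite{Rz}.

\begin{lemma}\label{lem:split}
Let $X$ be a disconnected module of $V_a$. There is a set $Z\subseteq N(X)\setminus V_a$ with $|Z|<k$ such that
\begin{enumerate}
\item each vertex of $Z$ is mixed on no component of $X$ and is anti-complete to more than $\ell$ of them;
\item all but at most $\ell k$ components of $X$ are anti-complete to some vertex of $Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $C$ be a component of $X$ of least chromatic number, and color $G-C$ with $k-1$ colors. Let $Z_0\subseteq N(C)$ contain one vertex of each color that appears on $N(C)$. Every other component uses one of these colors, since otherwise its colors could be used on $C$. So it contains a non-neighbor of a vertex of $Z_0$.

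Let $Z$ consist of the vertices of $Z_0$ with non-neighbors in more than $\ell$ components. These vertices are mixed on $X$ and hence lie outside $V_a$, so Lemma~\ref{lem:mixed} gives (1). The number of exceptions in (2) is at most $1+\ell(k-1)\le\ell k$.
\end{proof}

Let $W_0\subseteq W\subseteq V$. Consider the non-empty sets $X\subseteq V\setminus W$ such that all vertices of $X$ have the same neighbors in $W$, and hence the same home $a$, and $X$ is a module of $V_a$. The maximal such sets are the \emph{$W$-cells}. They are cographs, they partition $V\setminus W$, and if $W\subseteq W'$ then every $W'$-cell lies in a $W$-cell.

\begin{obs}\label{obs:distinguish}
For any two distinct $W$-cells, some vertex is complete to one and anti-complete to the other.
\end{obs}
\begin{proof}
If no vertex of $W$ has this property, the cells have the same home $a$. By maximality their union is not a module of $V_a$, and a vertex of $V_a$ mixed on the union has the property.
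\end{proof}

\begin{lemma}\label{lem:count}
The number of $W$-cells is $O(k^7|W|)$.
\end{lemma}
\begin{proof}
For each non-empty $V_a$ we build a tree whose nodes are modules of $V_a$. The root is $V_a$ and the leaves are the single vertices. The children of any other connected node are its co-components. For a disconnected node $X$, take $Z=\{z_1,z_2,\dots\}$ from Lemma~\ref{lem:split}, and let $X_n$ be the union of the components that are anti-complete to $z_n$ and complete to $z_1,\dots,z_{n-1}$. The children of $X$ are the non-empty sets $X_n$ and the leftover components. Each node has $O(k)$ children.

The depth is also $O(k)$. A step down from a connected node lowers the clique number, and a step to a leftover component reaches a connected node. So it suffices to count steps from a node $X$ to a child $X_n$. Label such a step by a pair $(b,c)$, where $z=z_n$ lies in $S_b$ and $c\in I_a$ is a neighbor of $z$. Suppose an earlier step on the same branch has the same label, with vertex $z'$. Then $z'$ is anti-complete to $X$. For a neighbor $y\in X$ of $z$, the path $y,z,c,z'$ is induced and is anti-complete to an anchor in $X$, a contradiction. So a branch has at most $\ell k$ labeled steps.

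Say that a vertex $z$ \emph{marks} a node if it belongs to the node or is mixed on it. We show that $z$ marks $O(k^5)$ nodes. If $z\in V_a$, it marks a single branch, so let $z\notin V_a$. Call a marked node \emph{large} if it contains an anchor anti-complete to $z$. Ancestors of large nodes are large.

Suppose two disjoint large nodes are anti-complete. Their lowest common ancestor $X$ is then disconnected and has two large children. By Lemma~\ref{lem:mixed}, $z$ is mixed on no component of either child. So both children are disconnected, and they are $X_n$ and $X_{n'}$ for some $n<n'$. Take an anchor $J\subseteq X_n$ anti-complete to $z$, neighbors $y\in X_n$ and $y'\in X_{n'}$ of $z$, and a non-neighbor $t\in X_{n'}$ of $z$. Then $y$ is anti-complete to $J$, and $y'\nsim t$. According as $z\sim z_n$ or not, either $y,z,z_n,t$ or $z,y',z_n,t$ is an induced path anti-complete to $J$, a contradiction.

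Thus the minimal large nodes are pairwise complete, and there are at most $k$ of them. It follows that there are $O(k^2)$ large nodes and $O(k^3)$ maximal nodes that are marked but not large. Each of the latter has fewer than $\ell k$ non-neighbors of $z$. Every marked node that is not large contains one of these $O(k^4)$ vertices, so $z$ marks $O(k^5)$ nodes.

Each $v\notin W$ with home $a$ lies in a maximal node marked by no vertex of $W$, and this node is contained in a $W$-cell. It is the root or a child of a marked node, so there are $O(k^6|W|)$ such nodes for each $a$.
\end{proof}

For a non-empty set $A$ of vertices with home $a$, let $\kappa(A)$ be the number of pairs $(b,c)$, with $1\le b\le k$ and $c\in I_a$, such that some neighbor of $c$ in $S_b$ is anti-complete to $A$. Thus $0\le\kappa(A)\le\ell k$, and shrinking $A$ cannot decrease $\kappa(A)$.

We now define the sets $W_r$, and call the $W_r$-cells the cells of \emph{level} $r$. To obtain $W_{r+1}$ from $W_r$, add the following vertices from each cell $Y$ of level $r$.
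\begin{enumerate}[label=(R\arabic*)]
\item From each co-component $D$ of $Y$, add its vertex if $|D|=1$, and otherwise two vertices from different components of $D$.
\item Add a maximum clique of $Y$.
\item For all integers $1\le w\le k$ and $0\le\theta\le(\ell+1)k$, choose a family $\mathcal J(Y,w,\theta)$ of components of $Y$ with clique number $w$. Take it maximal subject to having at most $\ell k$ members, and to $\kappa(A)\le\theta$ whenever $A$ is the union of $\ell+1$ distinct members. Add a maximum clique of each member.
\end{enumerate}
Each cell contributes $O(k^4)$ vertices, so Lemma~\ref{lem:count} gives
\begin{equation}\label{eq:growth}
|W_{r+1}|=O(k^{11})\,|W_r|.
\end{equation}
For $v\notin W_r$, let $Y_r(v)$ be the cell of level $r$ containing $v$. Put $h=\ell+1$.

\begin{lemma}\label{lem:pure}
\leavevmode
\begin{enumerate}
\item If $v\notin W_{r+\ell}$, then $Y_r(v)\cap W_{r+\ell}$ contains an anchor anti-complete to $Y_{r+\ell}(v)$.
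\item If $I\subseteq W_r$ is an anchor, then every cell of level at least $r+h$ that meets $M(I)$ is contained in $M(I)$ and is a module of it.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The set $Y_{r+1}(v)$ is a module of $Y_r(v)$ that avoids the vertices added in (R1). So it lies in one co-component $D$, with $|D|>1$, and it misses the component of $D$ containing one of the two added vertices. That vertex lies in $Y_r(v)\cap W_{r+1}$ and is anti-complete to $Y_{r+1}(v)$. Doing this at $\ell$ consecutive levels gives the anchor.

(2) By increasing $r$, we may assume the cell is $Y=Y_{r+h}(v)$, where $v\in M(I)$ has home $a$. Since $I\subseteq W_r$, we have $Y\subseteq Y_r(v)\subseteq M(I)$. Suppose $z\in M(I)$ is mixed on $Y$. Then $z\notin V_a\cup W_{r+h}$, and $z$ has a neighbor $c\in I_a$. Let $Y^*=Y_{r+\ell}(v)$ and let $J$ be the anchor from (1).

If $z$ has a neighbor $u\in J$, put $(I',w)=(I,u)$; otherwise put $(I',w)=(J,c)$. In both cases $I'\cup\{w\}\subseteq W_{r+\ell}$, the cograph $M(I')$ contains $Y^*\cup\{z,w\}$, and $w$ is adjacent to $z$ and anti-complete to $Y^*$. Hence the cell $Z=Y_{r+\ell}(z)$ lies in $M(I')$ and is complete to $w$. Non-adjacent vertices $z',z''\in Z$ have the same neighbors in $Y^*$, since otherwise $M(I')$ contains an induced path $y,z',w,z''$ with $y\in Y^*$. So $z$ has the same neighbors in $Y^*$ as a vertex added by (R1) from its co-component of $Z$. That vertex is in $W_{r+h}$ and so is not mixed on $Y$, a contradiction.
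\end{proof}

Put $g=2\ell+1$, $L=\lceil\sqrt k\,\rceil$ and $s=16g(\ell+2)L$. Let $m$ be the least integer with $(1+\frac1{2\ell})^{m-1}>\ell k$, and let $r^*=h+ms$. Then $r^*=O(\sqrt k\log k)$.

\begin{lemma}\label{lem:main}
$W_{r^*}=V$.
\end{lemma}
\begin{proof}
Suppose $x\notin W_{r^*}$. A \emph{cover} is a sequence of $k-1$ stable sets, called \emph{classes}, whose union contains $V\setminus\{x\}$. The classes may overlap, and covers exist because $G$ is vertex-critical. For a class $T$ and $0\le r\le r^*$, put
\[\pi_r(T)=\min\{\ell,|T\cap W_r|\}\qquad\text{and}\qquad p_r=\sum_T\pi_r(T).\]
Choose a cover with $(p_0,\dots,p_{r^*})$ lexicographically largest. We will find some classes that avoid a long interval of levels, show that they are numerous compared with the work they do, and use them to build a better cover.

Let $\Phi_r=p_{r^*}-p_r\le\ell k$, and divide $[h,r^*]$ into $m$ intervals of length $s$. One of them, $[i,j]$, satisfies
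\[e:=p_j-p_i\le\Phi_j/(2\ell).\]
Otherwise $\Phi_{r^*-s}\ge1$ and $\Phi_h\ge(1+\frac1{2\ell})^{m-1}>\ell k$. Let $\Lambda$ be the set of classes with $\pi_i(T)=\pi_j(T)<\pi_{r^*}(T)$. At least $\Phi_j/\ell\ge2e$ classes satisfy the inequality here and at most $e$ violate the equality, so
\begin{equation}\label{eq:Lambda}
|\Lambda|\ge e.
\end{equation}

Let $U$ be the set of vertices lying in no class outside $\Lambda$. Keeping the classes in $\Lambda$ and all the numbers $\pi_r(T)$ fixed, choose the cover so that $U$ is minimal. We may assume that the classes outside $\Lambda$ are maximal stable sets of $G$, because by our first choice enlarging a class changes no $\pi_r(T)$. Since $\chi(G)=k$, we have $x\in U$. The classes in $\Lambda$ avoid $W_j\setminus W_i$, and therefore so does $U$.

For each cell $X$ of level $i$, choose a maximum clique $K_X$ of $X\cap U$. Let $K$ be the union of these cliques. Then $K$ is non-empty and disjoint from $W_j$. The following claims will show that $|K|\le e$.

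For $i+h\le r<j$, say that a class $T$ is \emph{active at $r$} if $\pi_{r-h}(T)<\pi_{r+1}(T)$. Such a class is not in $\Lambda$. The number of pairs $(T,r)$ with $T$ active at $r$ is at most
\begin{equation}\label{eq:active}
\sum_{r=i+h}^{j-1}(p_{r+1}-p_{r-h})\le(\ell+2)e.
\end{equation}

\begin{claim}\label{cla:supply}
Let $i+h\le r<j$, let $C$ be a component of a cell $Y$ of level $r$, and let $Q\subseteq Y\cap W_{r+1}$ be a clique with $|Q|\ge\omega(C)$. Then at least $\omega(C\cap U)$ of the classes meeting $Q$ are active at $r$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{cla:supply}]
At least $|Q|$ classes meet $Q$, and none is in $\Lambda$. Let $T_1,\dots,T_n$ be those not active at $r$. Each $T_b$ contains an anchor inside $W_{r-h}$, so $T_b\setminus Y$ is anti-complete to $Y$ by Lemma~\ref{lem:pure}(2). We may therefore replace $T_b\cap C$ by any stable subset of $C$. The class stays stable and its numbers $\pi_0,\dots,\pi_{r^*}$ do not change.

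For $b=1,\dots,n$ in turn, replace $T_b\cap C$ by a maximal stable set of the part of $C$ not covered by the earlier replacements, chosen to contain the vertices of $T_b$ in that part. No vertex loses its cover. Each step lowers the clique number of the uncovered part until that part is empty. By the minimality of $U$, we get $\omega(C\cap U)\le\max\{0,\omega(C)-n\}$, and the claim follows.
\end{proof}

\begin{claim}\label{cla:cut}
If $T$ is active at $r\ge i+g$ and meets $Y_r(v)$, then some vertex of $T$ is mixed on $Y_{r-g}(v)$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{cla:cut}]
Suppose not, let $a$ be the home of $v$, and let $r-g\le r'<r-h$. A vertex mixed on $Y_{r'}(v)$ lies outside $V_a$ and so is mixed on $Y_{r-g}(v)$. Hence $T\setminus Y_{r'}(v)$ is anti-complete to $Y_{r'}(v)$, and $T\cap Y_{r'}(v)$ is a maximal stable set of $Y_{r'}(v)$. It meets the clique added in (R2), so $T$ meets $W_{r'+1}\setminus W_{r'}$. There are $g-h=\ell$ choices of $r'$, so $\pi_{r-h}(T)=\ell$ and $T$ is not active at $r$.
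\end{proof}

For $v\in K$ and $i\le r\le j$, let $C_r(v)$ be the component of $Y_r(v)$ containing $v$. For $r<r'$ there are two possibilities, because $Y_{r'}(v)$ is a module of $Y_r(v)$. Either it is a union of components of $Y_r(v)$, and then $C_{r'}(v)=C_r(v)$. Or it is a proper subset of $C_r(v)$; then some vertex of $C_r(v)$ is complete to it, so $\omega(C_{r'}(v))<\omega(C_r(v))$.

Call $v$ \emph{heavy} if $\omega(C_i(v))>L$ and $C_{i+s/2}(v)\ne C_i(v)$, and \emph{light} otherwise. A level $r$ is \emph{good} for a heavy vertex if $i+s/2+g\le r<j$. It is \emph{good} for a light vertex $v$ if
\[i+2g\le r\le i+s/2-2g,\qquad C_{r-2g}(v)=C_{r+2g}(v),\qquad\kappa(Y_{r+2g}(v))\le\kappa(Y_{r-2g}(v))+L.\]
No level is good for both a heavy and a light vertex.

Every $v\in K$ has at least $s/4$ good levels. This is clear if $v$ is heavy. If $v$ is light, then $C_r(v)$ changes at most $L$ times on $[i,i+s/2]$, so the second condition excludes at most $4gL$ levels. The differences $\kappa(Y_{r+2g}(v))-\kappa(Y_{r-2g}(v))$ are non-negative and sum to at most $4g\ell k$, so the third excludes at most $4g\ell L$ levels. At least $s/2-4g(\ell+2)L=s/4$ levels remain.

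\begin{claim}\label{cla:assign}
Whenever $r$ is good for $v\in K$, we can choose a class $T(v,r)$ that is active at $r$ and meets $Y_r(v)$, so that
\begin{enumerate}
\item $T(v,r)\ne T(v',r)$ for distinct $v,v'$ in the same clique $K_X$;
\item if $v$ is light, then $T(v,r)$ meets $\ell+1$ components of $Y_r(v)$ whose union $A$ satisfies $\kappa(A)\le\kappa(Y_{r-2g}(v))+L$.
\end{enumerate}
\end{claim}
\begin{proof}[Proof of Claim~\ref{cla:assign}]
Fix $X$ and $r$. The cells of level $r$ that meet $K_X$ are pairwise complete, so no class meets two of them and we can treat them separately. Let $Y=Y_r(v)$, where $r$ is good for $v\in K_X$, and let $C=C_r(v)$. Then $K_X\cap Y\subseteq C\cap U$, so it is enough to find $\omega(C\cap U)$ suitable classes. If $v$ is heavy, apply Claim~\ref{cla:supply} to the clique added in (R2).

Let $v$ be light. Put $\theta=\kappa(Y_{r-2g}(v))+L$, which depends only on $Y$, and $\mathcal J=\mathcal J(Y,\omega(C),\theta)$. Since $C=C_{r+1}(v)$ avoids $W_{r+1}$, it is not in $\mathcal J$. Suppose $|\mathcal J|<\ell k$. By maximality, the union $A'$ of $C$ and some $\ell$ members of $\mathcal J$ has $\kappa(A')>\theta$. Take an anchor $I\subseteq W_{r+1}$ with one vertex in each of these members. Then $M(I)$ contains $v$ and every vertex witnessing a pair counted by $\kappa(A')$. By Lemma~\ref{lem:pure}(2), each such witness is anti-complete to $Y_{r+2g}(v)$. So $\kappa(Y_{r+2g}(v))>\theta$, although $r$ is good.

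Hence $|\mathcal J|=\ell k$. The classes that meet at most $\ell$ members of $\mathcal J$ together meet at most $\ell(k-1)$ members. So some member is met only by classes that meet at least $\ell+1$ members. Apply Claim~\ref{cla:supply} to the clique added from that member in (R3).
\end{proof}

\begin{claim}\label{cla:heavy}
For fixed $T$ and $r$, at most $\ell L$ heavy vertices $v$ have $T(v,r)=T$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{cla:heavy}]
These vertices lie in distinct cells of level $i$. For each of them $Y_{r-g}(v)\subseteq C_i(v)$, so $T$ meets $C_i(v)$. By Claim~\ref{cla:cut}, some vertex of $T$ is mixed on $Y_{r-g}(v)$. That vertex lies outside $Y_i(v)$ and is mixed on $C_i(v)$.

Suppose $\ell+1$ of the sets $C_i(v)$ meet the same $S_b$. Since $i\ge h$, their cells are modules of $V_b$ by Lemma~\ref{lem:pure}(2). These cells all meet $T$, so they are pairwise anti-complete. The vertex of $T$ mixed on the first set lies outside $V_b$, and one vertex of $T$ from each of the other sets gives an anchor contradicting Lemma~\ref{lem:mixed}. So each $S_b$ meets at most $\ell$ of the sets $C_i(v)$. Each $C_i(v)$ meets more than $L$ of the sets $S_b$, so there are at most $\ell k/L\le\ell L$ of them.
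\end{proof}

\begin{claim}\label{cla:light}
For fixed $T$ and $r$, at most $L+1$ light vertices $v$ have $T(v,r)=T$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{cla:light}]
Let these vertices be $v_1,\dots,v_\mu$, and put
\[X_n=Y_i(v_n),\qquad E_n=Y_{r-2g}(v_n),\qquad F_n=Y_{r-g}(v_n).\]
The cells $X_n$ are distinct. Let $A_n\subseteq F_n$ be the set from Claim~\ref{cla:assign}(2). As $r$ is good for $v_n$, it is a union of $\ell+1$ components of $E_n$. Let $B_n\subseteq T$ contain one vertex from each of them. By Lemma~\ref{lem:pure}(1), there is an anchor $J_n\subseteq E_n\cap W_{r-g-h}$ anti-complete to $F_n$.

Every $z\in T\setminus E_n$ is anti-complete to $A_n$. To see this, let $a$ be the home of $v_n$. If $z\in V_a$, use that $E_n$ is a module of $V_a$; if not, use Lemma~\ref{lem:mixed} with an anchor in $B_n$. Thus
\begin{equation}\label{eq:star}
\text{each $z\in T\setminus E_n$ is anti-complete to $A_n$, and its neighbors in $E_n$ are anti-complete to $B_n$.}
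\end{equation}
Next we prove the following.
\begin{equation}\label{eq:see}
\begin{gathered}
\text{If a vertex $c$ is anti-complete to $X_n$ and complete to $X_{n'}$,}\\
\text{then every $t\in B_{n'}$ has a neighbor in $J_n$.}
\end{gathered}
\end{equation}
Suppose instead that $t\in M(J_n)$. Then $F_{n'}$ is a module of $M(J_n)$ by Lemma~\ref{lem:pure}(2). By Claim~\ref{cla:cut}, some $z\in T$ is mixed on $F_{n'}$. So $z\notin E_{n'}$, and $z$ has neighbors $y\in F_{n'}$ and $u\in J_n$. By \eqref{eq:star}, $y\nsim t$.

If $z\sim c$, then $z\notin E_n$, and by \eqref{eq:star} the induced path $u,z,c,t$ is anti-complete to $B_n$. If $z\nsim c$, then $z,y,c,t$ is an induced path, so $y$ must have a neighbor $t'\in B_n$. But then $t,c,y,t'$ is an induced path in $M(J_n)$. Both cases are impossible, which proves \eqref{eq:see}.

By Observation~\ref{obs:distinguish} and \eqref{eq:see}, no two of the cells $X_n$ are anti-complete. No two are complete, as they all meet $T$. So by Lemma~\ref{lem:pure}(2), no two meet the same $V_b$.

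Let $a$ be the home of $v_1$. For $n\ge2$, choose $t_n\in B_n$ and let $t_n\in S_{b_n}$. The indices $b_n$ are distinct. Also $t_n\notin V_a$, so $t_n$ has a neighbor $c_n\in I_a$, which is complete to $X_n$ and anti-complete to $X_1$. By \eqref{eq:star}, the pair $(b_n,c_n)$ is counted by $\kappa(A_1)$. Suppose it is also counted by $\kappa(E_1)$, with witness $z\in S_{b_n}$. By \eqref{eq:see}, $t_n$ has a neighbor $u\in J_1\subseteq E_1$. Then $u,t_n,c_n,z$ is an induced path, and it is anti-complete to $B_1$ by \eqref{eq:star}, a contradiction. Therefore $\mu-1\le\kappa(A_1)-\kappa(E_1)\le L$.
\end{proof}

Count the pairs $(v,r)$ with $r$ good for $v$. By \eqref{eq:active} and Claims~\ref{cla:heavy} and~\ref{cla:light},
\[|K|\cdot\frac s4\le(\ell+2)e\cdot(\ell+1)L\le e\cdot\frac s4 .\]
Together with \eqref{eq:Lambda}, this gives $1\le|K|\le|\Lambda|$.

We finish with the matching argument behind crown reductions~\cite{CFJ}. Form a bipartite graph on $\Lambda$ and $K$ by joining $T$ to all of $K_X$ whenever $T$ meets $X$. Let $\Lambda'\subseteq\Lambda$ be a minimal non-empty set whose neighborhood $K'$ satisfies $|K'|\le|\Lambda'|$. If some $B\subseteq K'$ had fewer than $|B|$ neighbors in $\Lambda'$, removing those neighbors would give a smaller such set. So by Hall's Theorem, $K'$ can be matched into $\Lambda'$.

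Assign each matched class to the cell of level $i$ containing its partner. Assign each other class of $\Lambda'$ to any cell of level $i$ that it meets; there is one by the definition of $\Lambda$. Every cell $X$ met by a class of $\Lambda'$ receives at least $|K_X|=\chi(X\cap U)$ classes. So we can choose maximal stable sets of $X$, one for each class assigned to $X$, that together cover $X\cap U$. Replace each $T\in\Lambda'$ by the union of $T\cap W_i$ and its chosen set. This union is stable, because $T$ meets $X$ and all vertices of $X$ have the same neighbors in $W_i$.

A vertex removed from a class either lies outside $U$ or belongs to one of the chosen sets. So we still have a cover, and $p_0,\dots,p_i$ are unchanged. Each class of $\Lambda'$ had $\pi_i(T)=\pi_{i+1}(T)<\ell$, and by (R2) it now meets $W_{i+1}\setminus W_i$. Thus $p_{i+1}$ has increased, contrary to the choice of the cover.
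\end{proof}

\subsection{A construction for $\ell\ge2$}\label{subsec:lower}

Let $\Sigma_d$ be the set of non-empty binary strings of length at most $d$. Two strings are \emph{comparable} if one is a prefix of the other. Joining distinct comparable strings gives a cograph, whose maximal cliques are the sets of prefixes of the strings of length $d$. For $x\in\{0,1\}^d$, let $x^{(i)}=x_1\cdots x_{i-1}(1-x_i)$. Every string of length $d$ other than $x$ has some $x^{(i)}$ as a prefix.

\begin{lemma}\label{lem:lower}
If $p\ge3$ is prime and $k>p(2p-3)$, then $f_{P_4+2P_1}(k)\ge2^{p-1}$.
\end{lemma}
\begin{proof}
Let $d=p-1$. In the plane $\F_p^2$, call the $p$ vertical lines \emph{columns}, and reserve the word \emph{line} for the $dp$ lines with slope in $\{1,\dots,d\}$. The graph $G$ has a vertex $(t,y)$ for each point $t$ and each $y\in\Sigma_d$. Distinct vertices $(t,y)$ and $(t',y')$ are joined as follows.
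\begin{itemize}
\item If $t=t'$, they are adjacent exactly when $y$ and $y'$ are comparable.
\item If $t$ and $t'$ are different points of one column, they are non-adjacent.
\item Otherwise they are adjacent, unless $y=y'$ and a line of slope $|y|$ contains $t$ and $t'$.
\end{itemize}
Add a clique, the \emph{palette}, with one vertex for each line and $d-1$ vertices for each column. A palette vertex is non-adjacent to $(t,y)$ exactly when its line or column contains $t$. The palette has $k_0=p(2p-3)$ vertices.

\emph{The graph $G$ is $(P_4+2P_1)$-free.} The palette is a clique, so it suffices to show that $M(\{u\})$ is $(P_4+P_1)$-free for each $u=(t,y)$. Let $\gamma$ be the line of slope $|y|$ through $t$, and let $c$ be its palette vertex. Partition $M(\{u\})$ into the set $A$ of its vertices at $t$, the stable set $R=\{(t',y):t'\in\gamma\setminus\{t\}\}$, the vertex $c$, and the rest $B$. The set $B$ consists of the vertices at the other points of the column of $t$ and the palette vertices of that column, which form a cograph, together with the palette vertices of the other lines through $t$, which are universal in $B$. So all four parts are cographs. In the sequence $A,R,B,\{c\}$, consecutive parts are complete and the other pairs are anti-complete. Since $P_4$ has no non-trivial module, an induced $P_4$ in $M(\{u\})$ has one vertex in each part. Every vertex of $M(\{u\})$ then has a neighbor on it.

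\emph{The graph $G$ is not $k_0$-colorable.} In a $k_0$-coloring each color belongs to a line or a column. There are fewer than $p^2$ lines, so we can choose a point $t$ such that every line color appearing at $t$ also appears at another point. The color of a line of slope $i$ then appears at $t$ at most once, and only on a string of length $i$. So at $t$, at most one string of each length has a line color. Choosing one bit at a time, we find a clique of size $d$ at $t$ with no line color. Only $d-1$ column colors are available for it, a contradiction.

Finally, for $x\in\{0,1\}^d$ let $D_x=\{(t,x):t\in\F_p^2\}$. Give the color of each line $\gamma$ of slope $i$ to the vertices $(t,x^{(i)})$ with $t\in\gamma$. In $G-D_x$, the uncolored vertices in any column form a cograph with clique number at most $d-1$, so they can take the colors of that column. Thus $G-D_x$ is $k_0$-colorable, and Observation~\ref{obs:lower} applies.
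\end{proof}

\begin{theorem}\label{thm:P4}
For fixed $\ell\ge1$, we have $f_{P_4+\ell P_1}(k)\le2^{O(\sqrt k\log^2k)}$. If $\ell\ge2$, then also $f_{P_4+\ell P_1}(k)\ge2^{\Omega(\sqrt k)}$, and hence $f_{P_4+\ell P_1}(k)=2^{k^{1/2+o(1)}}$.
\end{theorem}
\begin{proof}
Lemma~\ref{lem:main}, inequality \eqref{eq:growth} and $|W_0|\le\ell k$ give $|V|\le k^{O(r^*)}=2^{O(\sqrt k\log^2k)}$. The lower bound follows from Lemma~\ref{lem:lower} and Bertrand's postulate.
\end{proof}

\section{Co-gem-free graphs}\label{sec:cogem}

The palette vertices of the lines in Lemma~\ref{lem:lower} create induced co-gems. To do without them, we borrow the idea of decoding a multilinear polynomial along lines from Beaver and Feigenbaum~\cite{BF}.

\begin{lemma}\label{lem:cogem}
Let $m\ge1$ and $d=2^m$, and let $q>4md^2$ be prime. If $k\ge q^{2m+2}$, then $f_{P_4+P_1}(k)\ge2^d$.
\end{lemma}
\begin{proof}
List $\{0,1\}^m\subseteq\F_q^m$ as $a_1,\dots,a_d$. A \emph{site} is a pair $(\tau,w)$ with $\tau\in\F_q\setminus\{0\}$ and $w\in\F_q^m$; there are $\sigma=(q-1)q^m$ sites. A \emph{label} is a triple $(y,u,P)$, where $y\in\Sigma_d$, $u\in\F_q^m$, and $P$ is a univariate polynomial over $\F_q$ of degree at most $m$ with $P(0)=1-y_{|y|}$. For each label and each $\tau\ne0$, place a vertex with that label at the site $(\tau,a_{|y|}+\tau u)$. Its \emph{string} is $y$ and its \emph{value} is $P(\tau)$.

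Two of these vertices at the same site are adjacent if their values differ or their strings are comparable (possibly equal). A site has $q^{m-1}$ vertices with any given string and value. So its vertices form a cograph whose maximal cliques all have size $n=dq^m$. Such a clique is obtained by choosing, for each value, a string of length $d$ and taking all vertices of that value whose strings are prefixes of it. Add to each site a \emph{private} clique of $n-1$ unlabeled vertices, anti-complete to the rest of the site. Vertices at different sites are adjacent unless they carry the same label. Call this graph $G$, and put $k_0=\sigma(n-1)+n<q^{2m+2}$.

The non-neighbors of a vertex consist of a cograph at its own site and, if it is labeled, the stable set of the other vertices with its label. A label occurs at most once per site, so these two sets are complete to each other. Their union is a cograph, so $G$ is co-gem-free.

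Suppose $G$ has a $k_0$-coloring. The private cliques together form a clique, and each of their colors appears at only one site. Call the other $n$ colors \emph{extra}. An extra color is either confined to one site or used only on vertices with a single label. Let $n_0$ be the number of the first kind. Let $n_{i,u}$ be the number of the others whose label has the form $(y,u,P)$ with $|y|=i$.

At each site, every clique of size $n$ uses an extra color. So the site has two vertices with extra colors and equal values whose strings differ only in the last bit. Otherwise we could build a clique of size $n$ avoiding the extra colors, one bit at a time for each value. If no extra color is confined to this site $(\tau,w)$, the two vertices give two colors counted by the same $n_{i,u}$, with polynomials satisfying $P(0)\ne P'(0)$ and $P(\tau)=P'(\tau)$. A pair of colors accounts for at most $m$ sites in this way, and a pair $(i,u)$ for at most $q$. Therefore
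\[\sigma\le n_0+\sum_{i,u}\min\{q,\,mn_{i,u}^2\}\le\sqrt{mq}\,\Bigl(n_0+\sum_{i,u}n_{i,u}\Bigr)\le\sqrt{mq}\,dq^m<\tfrac12q^{m+1}\le\sigma,\]
a contradiction.

For $x\in\{0,1\}^d$, let $D_x$ be the set of vertices with string $x$, and let $F$ be the multilinear polynomial with $F(a_i)=x_i$ for all $i$. For each of the $n$ pairs $(i,u)$, use one color on the label $(x^{(i)},u,P)$ with $P(\tau)=F(a_i+\tau u)$. At the site $(\tau,w)$ this colors, for each $i$, a vertex with string $x^{(i)}$ and value $F(w)$. So every clique of size $n$ at the site contains a colored vertex or meets $D_x$. The rest of $G-D_x$ can be colored with $n-1$ colors per site. Thus $G-D_x$ is $k_0$-colorable, and Observation~\ref{obs:lower} applies.
\end{proof}

\begin{theorem}\label{thm:cogem}
$f_{P_4+P_1}(k)\ge2^{2^{\Omega(\sqrt{\log k})}}$.
\end{theorem}
\begin{proof}
In Lemma~\ref{lem:cogem} we can take $q\le8m4^m$, so that $q^{2m+2}=2^{O(m^2)}$.
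\end{proof}

\begin{cor}
The function $f_H$ is bounded by a polynomial if and only if $H$ is an induced subgraph of $P_4$ or of $P_3+\ell P_1$ for some $\ell$. In that case $f_H(k)=O(k^2)$.
\end{cor}
\begin{proof}
Vertex-critical cographs are complete, and Theorem~\ref{thm:P3} covers the induced subgraphs of $P_3+\ell P_1$. For any other $H$, Theorem~\ref{thm:dichotomy} shows that either $f_H(k)$ is infinite for all $k\ge5$, or $H=P_4+\ell P_1$ with $\ell\ge1$. In the last case Theorem~\ref{thm:cogem} applies.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

For each $\ell\ge2$, we have found the order of growth of $f_{P_3+\ell P_1}$, and that of $\log f_{P_4+\ell P_1}$ up to a factor $\log^2k$. One of these logarithms comes from the growth rate \eqref{eq:growth}, and the other from the choice of the interval $[i,j]$. We do not know whether either is needed.

\begin{problem}
Is $f_{P_4+\ell P_1}(k)=2^{\Theta(\sqrt k)}$ for each fixed $\ell\ge2$?
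\end{problem}

For the co-gem our bounds are much further apart: they show only that the growth is faster than quasi-polynomial and at most $2^{O(\sqrt k\log^2k)}$.

\begin{problem}
Is there an $\varepsilon>0$ such that $f_{P_4+P_1}(k)\ge2^{k^\varepsilon}$ for all large $k$?
\end{problem}

\begin{thebibliography}{99}
\bibitem{ACHS} T.~Abuadas, B.~Cameron, C.~T. Ho\`ang, and J.~Sawada. Vertex-critical $(P_3+\ell P_1)$-free and vertex-critical (gem, co-gem)-free graphs. arXiv:2206.03422, 2022.
\bibitem{BC1} I.~Beaton and B.~Cameron. Vertex-critical graphs in co-gem-free graphs. arXiv:2408.05027, 2024.
\bibitem{BC2} I.~Beaton and B.~Cameron. Vertex-critical graphs in subfamilies of $(P_4+\ell P_1)$-free graphs. arXiv:2604.06999, 2026.
\bibitem{BF} D.~Beaver and J.~Feigenbaum. Hiding instances in multioracle queries. In \emph{STACS 1990}, pages 37--48.
\bibitem{CHS} B.~Cameron, C.~T. Ho\`ang, and J.~Sawada. Dichotomizing $k$-vertex-critical $H$-free graphs for $H$ of order four. \emph{Discrete Appl. Math.}, 312:106--115, 2022.
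\bibitem{CGHS} K.~Cameron, J.~Goedgebeur, S.~Huang, and Y.~Shi. $k$-Critical graphs in $P_5$-free graphs. \emph{Theoret. Comput. Sci.}, 864:80--91, 2021.
\bibitem{CFJ} B.~Chor, M.~Fellows, and D.~Juedes. Linear kernels in linear time, or how to save $k$ colors in $O(n^2)$ steps. In \emph{WG 2004}, pages 257--269.
\bibitem{CGSZ} M.~Chudnovsky, J.~Goedgebeur, O.~Schaudt, and M.~Zhong. Obstructions for three-coloring and list three-coloring $H$-free graphs. \emph{SIAM J. Discrete Math.}, 34:431--469, 2020.
\bibitem{CLS} D.~G. Corneil, H.~Lerchs, and L.~Stewart Burlingham. Complement reducible graphs. \emph{Discrete Appl. Math.}, 3:163--174, 1981.
\bibitem{HKLSS} C.~T. Ho\`ang, M.~Kami\'nski, V.~Lozin, J.~Sawada, and X.~Shu. Deciding $k$-colorability of $P_5$-free graphs in polynomial time. \emph{Algorithmica}, 57:74--81, 2010.
\bibitem{HMRSV} C.~T. Ho\`ang, B.~Moore, D.~Recoskie, J.~Sawada, and M.~Vatshelle. Constructions of $k$-critical $P_5$-free graphs. \emph{Discrete Appl. Math.}, 182:91--98, 2015.
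\bibitem{Karp} R.~M. Karp. Reducibility among combinatorial problems. In \emph{Complexity of Computer Computations}, pages 85--103, 1972.
\bibitem{Rz} P.~Rz\k{a}\.zewski. Parameterized complexity of $k$-Coloring in graphs with no long induced paths. arXiv:2608.17835, 2026.
\bibitem{Seinsche} D.~Seinsche. On a property of the class of $n$-colorable graphs. \emph{J. Combin. Theory Ser. B}, 16:191--193, 1974.
\end{thebibliography}

\end{document}
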